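\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cy}{\mathsf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Cohomology without domination]{Cohomology of diffeomorphism-valued cocycles without domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $C^\infty$ diffeomorphism-valued cocycles with equal periodic data over a transitive Anosov diffeomorphism, assuming no domination. Given an equilibrium state, we prove that two such cocycles of small fiber entropy are cohomologous on an invariant set of full measure. This covers all cocycles of circle diffeomorphisms. We also show that the exceptional set cannot be removed: for every fiber there are $C^\infty$ cocycles of zero fiber entropy which have equal periodic data and admit no continuous transfer map.
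\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a diffeomorphism of a closed connected manifold $M$, and let $N$ be a closed manifold of positive dimension. A \emph{smooth cocycle} over $f$ is generated by a map $\alpha\colon M\to\Diff^\infty(N)$ for which $(x,y)\mapsto\alpha(x)y$ is $C^\infty$. Its iterates are determined by $\alpha^{(1)}=\alpha$ and
\[
\alpha^{(m+n)}(x)=\alpha^{(m)}(f^nx)\,\alpha^{(n)}(x),\qquad m,n\in\Z .
\]
A \emph{transfer map} between $\alpha$ and $\beta$ on an $f$-invariant set $\Omega$ is a map $P$, with values in the homeomorphisms of $N$, such that
\begin{equation}\label{eq:coh}
\alpha^{(n)}(x)=P(f^nx)\,\beta^{(n)}(x)\,P(x)^{-1},\qquad\forall x\in\Omega,\ \forall n\in\Z .
\end{equation}
For hyperbolic $f$, one would like to produce a transfer map from the \emph{periodic orbit condition}
\begin{equation}\label{eq:POC}\tag{POC}
\alpha^{(n)}(p)=\beta^{(n)}(p)\qquad\text{whenever } f^np=p .
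\end{equation}

The case of trivial $\beta$ goes back to Liv\v{s}ic \cite{Liv}. It was settled by Kalinin \cite{Kal} for matrices, by Kocsard and Potrie \cite{KP} for circle diffeomorphisms, and by Avila, Kocsard and Liu \cite{AKL} for arbitrary $N$. These three theorems need no growth assumption.

For two non-trivial cocycles, Parry \cite{Par} treated compact groups, Schmidt \cite{Sch} cocycles of bounded distortion, and Backes \cite{Bac} and Sadovskaya \cite{Sad15} fiber bunched linear cocycles. Our starting point is the theorem of Backes and Kocsard \cite{BK}. Let $\lambda<1$ be the hyperbolicity rate of $f$, and let $\rho$ bound the derivatives of $\alpha(x)^{\pm1}$ and $\beta(x)^{\pm1}$. For $\nu$-H\"older cocycles in $\Diff^r(N)$ satisfying \eqref{eq:POC}, they obtain a H\"older transfer map on $M$ under the \emph{domination} condition $\rho^{2r-1}\lambda^\nu<1$. Recently Sadovskaya \cite{Sad26} extended this to suitably conjugate periodic data and reduced the loss of derivatives, again under a domination condition. Both proofs rest on the invariant holonomies that domination provides.

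Here we ask what remains true when $\rho$ is arbitrary, so that holonomies need not exist.

In \S\ref{sec:prelim} we fix notation and quote the tools we need. Sections \ref{sec:osc} and \ref{sec:nonconc} contain the two main estimates, and the transfer map is built in \S\ref{sec:transfer}. Section \ref{sec:examples}, which can be read independently, contains the counterexamples.

\subsection{Main results}

We replace domination by a condition on the \emph{fiber entropy} $h(\alpha)$, defined in \S\ref{sec:entropy}. It is at most $\dim N\log\rho$, but it can vanish however large $\rho$ is. For a constant cocycle it is the topological entropy of the generator.

\begin{theorem}\label{thm:A}
Let $f$ be a transitive $C^\infty$ Anosov diffeomorphism and $\mu$ the equilibrium state of a H\"older potential. There is $\kappa=\kappa(f,\mu)>0$ with the following property. Let $\alpha,\beta$ be smooth cocycles with
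\[
h(\alpha)+h(\beta)<\kappa,
\]
and suppose \eqref{eq:POC} holds for the periodic points of some nonempty open set $V\subset M$. Then there are compact sets $\Omega_1\subset\Omega_2\subset\cdots$ with $f$-invariant union $\Omega$, and a map $P\colon\Omega\to\Diff^\infty(N)$ satisfying \eqref{eq:coh}, such that:
\begin{enumerate}[(i)]
\item $\mu(M\setminus\Omega_n)\to0$ exponentially fast;
\item $P|_{\Omega_n}$ is H\"older continuous for the $C^r$-distance, for all $n$ and $r$;
\item if $\mu$ is the measure of maximal entropy, the sets $\Omega_n$ contain compact $f$-invariant sets whose topological entropies tend to $h_{\rm top}(f)$.
\end{enumerate}
If $\mu$ is a smooth volume, one can take $\kappa=\frac12\log\lambda^{-1}$.
\end{theorem}

Circle cocycles have zero fiber entropy, so for them no growth hypothesis is left.

\begin{corollary}
Any two smooth $\Diff^\infty(S^1)$-cocycles over $f$ with equal periodic data satisfy the conclusions of Theorem \ref{thm:A}, for every such $\mu$.
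\end{corollary}

The statement one would hope for is that $P$ can be chosen continuous on all of $M$. It is false for every fiber.

\begin{theorem}\label{thm:B}
There is a hyperbolic automorphism $f$ of $\T^2$ such that, for every $N$, there are smooth cocycles $\alpha,\beta$ over $f$ with $h(\alpha)=h(\beta)=0$ which satisfy \eqref{eq:POC} and admit no continuous transfer map $\T^2\to\mathrm{Homeo}(N)$. Moreover, for the same $\alpha$, one can take $\beta$ arbitrarily $C^\infty$-close to $\alpha$.
\end{theorem}

Thus the theorems of \cite{KP,AKL} do not extend to pairs of cocycles, even in the $C^\infty$ category. In \S\ref{sec:affine} we add a real-analytic example with $N=\T^2$.

Theorem \ref{thm:A} uses smoothness in the base, so it does not contain the H\"older theorems of \cite{BK,Sad26}. We do not know whether its entropy hypothesis is needed when $\dim N\ge2$.

Our proof starts, as in \cite{Bac,Sad15,BK}, from the maps
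\[
P_k(x):=\alpha^{(k)}(x)^{-1}\beta^{(k)}(x),\qquad k\in\Z .
\]
We regard $P_k(x)$ as a function of the pair $(x,f^kx)$. Yomdin's theory shows that, away from a controlled number of semialgebraic hypersurfaces, it varies slowly along $W^s\times W^u$ if $k>0$, and along $W^u\times W^s$ if $k<0$. Condition \eqref{eq:POC} lets us alternate between the two directions, somewhat as in Journ\'e's lemma \cite{Jou}. For Theorem \ref{thm:B} we build a hierarchy of orbit segments in which each level protects an interval of the fiber from the distortion created by the next one.

\section{Preliminaries and notations}\label{sec:prelim}

The letter $C$ denotes constants which may change from line to line.

\subsection{Anosov diffeomorphisms and equilibrium states}\label{sec:anosov}

For the facts recalled here see \cite{Bow,KH}. Let $d=\dim M$. The derivatives $Df^n|E^s$ and $Df^{-n}|E^u$ have norm at most $C\lambda^n$, and $\Lambda>1$ bounds $\|Df^{\pm1}\|$. The local unstable manifolds are uniformly $C^\infty$. Along them, the derivatives of $f^{-n}$ of orders $1,\dots,l$ are bounded by $C_l\lambda^n$. Symmetric statements hold for stable manifolds. Since $M$ is connected, $f$ is mixing and has the specification property.

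For $z\in M$, let $(\xi^s_z,\xi^u_z)$ be the components of $\exp_z^{-1}$ in orthonormal bases of $E^s(z)$ and $E^u(z)$. Near $z$, the map $\xi_z^s$ is a chart on each local stable manifold and $\xi^u_z$ is a chart on each local unstable manifold, with uniform bounds. Fix a small $\eps_0>0$ and put
\[
B_k(z,\eta)=\{x: d(f^jx,f^jz)\le\eta,\ 0\le j\le k\},\qquad
\tau_{z,k}(x)=\big(\xi^s_z(x),\xi^u_{f^kz}(f^kx)\big)\in\R^d .
\]

\begin{lemma}\label{lem:tau}
For large $k$ and $x,\tilde x\in B_k(z,2\eps_0)$ we have $d(x,\tilde x)\le C|\tau_{z,k}(x)-\tau_{z,k}(\tilde x)|$.
\end{lemma}

\begin{proof}
Let $w\in W^s_{\rm loc}(x)\cap W^u_{\rm loc}(\tilde x)$, so that $f^kw\in W^u_{\rm loc}(f^k\tilde x)$. Put $a=d(x,w)$ and $b=d(f^kw,f^k\tilde x)$. The two components of $\tau_{z,k}(x)-\tau_{z,k}(\tilde x)$ have norms at least $a/C-C\lambda^kb$ and $b/C-C\lambda^ka$, while $d(x,\tilde x)\le a+C\lambda^kb$.
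\end{proof}

Fix $\eps\le\eps_0/10$ and a Markov partition of diameter less than $\eps$, with coding map $\pi\colon\Sigma\to M$. This map is boundedly finite-to-one. We also write $\mu$ for the Gibbs measure on $\Sigma$. For admissible concatenations it satisfies
\begin{equation}\label{eq:gibbs}
C^{-1}\mu[w]\mu[w']\le\mu[ww']\le C\mu[w]\mu[w'] .
\end{equation}
Cylinders are identified with their images in $M$, and their measures are computed in $\Sigma$.

An \emph{unstable plaque} $U$ is obtained by fixing the symbols of index $\le0$. It is the closure of its interior in its leaf, and it contains a ball of uniform radius. It carries the probability $\mu_U$ given by the distribution of the future symbols conditioned on the symbol of index $0$. Fixing $j$ further symbols gives a \emph{cylinder of depth $j$} in $U$, whose image under $f^j$ is a plaque. By \eqref{eq:gibbs}, a subcylinder of relative depth $i$ has relative measure bounded below in terms of $i$ only. Stable plaques $S$ and measures $\mu_S$ are defined symmetrically. Again by \eqref{eq:gibbs}, Borel sets $E\subset M\times M$ satisfy
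\begin{equation}\label{eq:fubini}
(\mu\times\mu)(E)\le C\sup_{S,U}(\mu_S\times\mu_U)(E).
\end{equation}
If $\mu$ is a smooth volume, $\mu_S$ and $\mu_U$ have bounded densities with respect to leaf volume.

\subsection{Cocycles and fiber entropy}\label{sec:entropy}

Let $s_n(\alpha,\eta)$ be the least integer $s$ such that, for each $x$, one can cover $N$ by $s$ sets whose images under $\alpha^{(j)}(x)$, $0\le j<n$, have diameter at most $\eta$. We define
\[
h(\alpha)=\sup_{\eta>0}\limsup_{n\to\infty}\frac1n\log s_n(\alpha,\eta).
\]
This number is unchanged by reversing time. On the circle, the preimages of a fine finite net give $s_n(\alpha,\eta)\le Cn/\eta$, so $h(\alpha)=0$.

From now on $h=h(\alpha)+h(\beta)$, and $H$ is the diffeomorphism of $M\times N\times N$ given by
\[
H(x,y,y')=(fx,\beta(x)y,\alpha(x)y').
\]

\begin{lemma}\label{lem:cover}
Given $\eta,\gamma>0$, there is $C$ such that every $B_k(z,\eps_0)\times N\times N$ is covered by at most $Ce^{(h+\gamma)k}$ sets whose images under $H^j$, $0\le j\le k$, have diameter at most $\eta$.
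\end{lemma}

\begin{proof}
Choose $n$ with $s_n(\alpha,\eta/10)s_n(\beta,\eta/10)\le e^{(h+\gamma)n}$. For $x\in B_k(z,\eps_0)$ we have $d(f^jx,f^jz)\le C\lambda^{\min(j,k-j)}$. So, except for boundedly many $j$ near $0$ and $k$, the maps $H^i(f^jx,\cdot)$ and $H^i(f^jz,\cdot)$ are $\eta/10$-close for $0\le i<n$. Divide the non-exceptional times into intervals of length $n$. At the start $j$ of each interval, use the product of the two covers of $N$ associated to $f^jz$. At the boundedly many remaining times, use a fixed cover of diameter $\eta$. The common refinement of the pulled-back covers is as required.
\end{proof}

We need two identities. The first is immediate:
\begin{equation}\label{eq:shift}
P_{k-1}(fx)=\alpha(x)P_k(x)\beta(x)^{-1}.
\end{equation}
Next, if $f^{k+m}p=p$, then $\alpha^{(k+m)}(f^kp)=\alpha^{(k)}(p)\alpha^{(-m)}(p)^{-1}$, and likewise for $\beta$. Hence \eqref{eq:POC} at the point $f^kp$ gives
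\begin{equation}\label{eq:switch}
P_k(p)=P_{-m}(p).
\end{equation}

\subsection{Diffeomorphism groups and their topologies}

Embed $N$ in $\R^q$, and let $\Pi$ be the projection of a tubular neighborhood onto $N$. For $\phi\in\Diff^\infty(N)$ and $y\in N$, define a linear operator $J^r\phi(y)$ on polynomials of degree $\le r$: it sends $Q$ to the Taylor polynomial at $0$ of $v\mapsto Q(\phi\Pi(y+v)-\phi y)$. The chain rule reads
\begin{equation}\label{eq:chain}
J^r(\phi\psi)(y)=J^r\psi(y)\,J^r\phi(\psi y).
\end{equation}
Using Hilbert--Schmidt norms, set
\[
\cN_r(\phi,y)=\|J^r\phi(y)\|^2+\|J^r\phi^{-1}(\phi y)\|^2\ge1,\qquad \cN_r(\phi)=\max_y\cN_r(\phi,y).
\]
Let $d_{\rm gr}(\phi,\psi)$ be the Hausdorff distance between the graphs, and put
\[
\Delta_r(\phi,\psi)=d_{\rm gr}(\phi,\psi)+|\log\cN_r(\phi)-\log\cN_r(\psi)| .
\]
The number $\cN_r(\phi)$ controls the $C^r$-norms of $\phi^{\pm1}$. So a set on which every $\cN_r$ is bounded is relatively compact in $\Diff^\infty(N)$. On such a set, interpolation between $C^0$ and $C^{2r}$ gives
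\begin{equation}\label{eq:interp}
\|\phi-\psi\|_{C^r}+\|\phi^{-1}-\psi^{-1}\|_{C^r}\le C_r\,d_{\rm gr}(\phi,\psi)^{1/2}.
\end{equation}
The left side is our $C^r$-distance. In particular, a sequence which is Cauchy for every $\Delta_r$ converges in $\Diff^\infty(N)$.

\subsection{Semialgebraic sets and reparametrizations}

A semialgebraic set has \emph{complexity} at most $D$ if it is defined by at most $D$ polynomials of degree at most $D$. Projections, boundaries, partial derivatives of semialgebraic functions and $C^l$ cell decompositions all preserve boundedness of complexity. The boundary of a semialgebraic set has empty interior. See \cite{vdD} for these facts. We also use Yomdin's reparametrization theorem in the following form.

\begin{theorem}[\cite{Yom,Gro}, see also \cite{Buz}]\label{thm:yomdin}
Let $F$ be a $C^\infty$ diffeomorphism of a closed manifold $X$, and let $g\colon[0,1]^m\to X$ be $C^\infty$. Given an integer $R\ge1$ and $\gamma>0$, there are $\eta,C>0$ such that for all $k\ge0$ and $w\in X$, the set
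\[
\{\xi: d(F^jg(\xi),F^jw)\le\eta,\ 0\le j\le k\}
\]
is covered by the images of at most $Ce^{\gamma k}$ maps $\theta\colon[0,1]^m\to[0,1]^m$ with $\|F^j\circ g\circ\theta\|_{C^R}\le C$ for $0\le j\le k$.
\end{theorem}

\section{Controlling the Oscillation of $P_k$}\label{sec:osc}

The following result is our substitute for holonomies. It does not use \eqref{eq:POC}.

\begin{proposition}\label{pro:osc}
Let $0<\gamma\le1$ and $\sigma=\gamma/(10q+5)$. For every $r$ there are $C,D$ with the following property. For all large $k$ and all $z\in M$ there is a family of at most $Ce^{(h+\gamma)k}$ semialgebraic subsets of $\R^d$, of complexity at most $D$, such that
\[
\Delta_r\big(P_k(x),P_k(\tilde x)\big)\le Ce^{-\sigma k}
\]
whenever $x,\tilde x\in B_k(z,\eps_0)$ and the points $\tau_{z,k}(x),\tau_{z,k}(\tilde x)$ belong to the same members of the family.
\end{proposition}

\begin{proof}
Write $\tau=\tau_{z,k}$, $m=d+\dim N$ and
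\[
\Theta(x,y)=\big(y,\ P_k(x)y,\ \cN_r(P_k(x),y)\big)\in\R^{2q+1}.
\]
The manifold $\mathcal G=\{(x,y,P_k(x)y)\}$ is the image under $H^{-k}$ of the fixed manifold $\{(x,y,y)\}$. Let $R$ be an integer to be chosen. Apply Theorem \ref{thm:yomdin} to $H^{-1}$ and finitely many charts of that fixed manifold, and combine it with Lemma \ref{lem:cover}. The part of $\mathcal G$ over $B_k(z,\eps_0)$ is then covered by at most $Ce^{(h+\gamma/2)k}$ maps $\psi\colon[0,1]^m\to\mathcal G$ with
\[
\|H^j\circ\psi\|_{C^R}\le C,\qquad 0\le j\le k .
\]
After a bounded subdivision, and discarding useless pieces, we may assume that each image lies over $B_k(z,2\eps_0)$.

Regard $\tau$ and $\Theta$ as functions on this part of $\mathcal G$. There is $L\ge1$, depending on $r$ \emph{but not on $R$}, such that
\begin{equation}\label{eq:tame}
\|\Theta\|_{C^1(M\times N)}\le e^{Lk},\qquad \|(\tau,\Theta)\circ\psi\|_{C^R}\le C_Rk^Re^{Lk}.
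\end{equation}
The first bound is the chain rule. For the second, note that by \eqref{eq:chain} each of the two jets in $\cN_r$ is a product of $2k$ matrices. Each matrix is one of finitely many fixed smooth functions evaluated at some $H^j\circ\psi$. In a derivative of order at most $R$ of such a product, at most $R$ factors are differentiated, and the other factors are bounded independently of $R$.

Put $\delta=e^{-(L+1)k}$ and cut $[0,1]^m$ into cubes $K$ of side comparable to $e^{-(2L+2)k/R}$. Choose $R$ so large that there are at most $Ce^{\gamma k/4}$ of them. By \eqref{eq:tame}, for large $k$ the map $(\tau,\Theta)\circ\psi$ is $\delta$-close on $K$ to a polynomial map $T_{\psi,K}$ of degree less than $R$.

Put $s=e^{-\sigma k}$. Cover $N\times N\times[1,e^{Lk}]$ by boxes $Q$, each the product of a cube of side $s$ in $\R^{2q}$ and an interval $[e^{is},e^{(i+1)s}]$ with $i\ge0$. We need at most $Cks^{-2q-1}\le Ce^{\gamma k/4}$ boxes. Our family consists of the sets
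\[
Z_{\psi,K,Q}=\big\{t\in\R^d:\ \dist\big(T_{\psi,K}(\xi),\{t\}\times Q\big)\le\delta\text{ for some }\xi\in K\big\}.
\]
Their number and complexity are as claimed.

Let $x,\tilde x$ be as in the statement and let $y\in N$. There are $\psi,K,Q$ with $\Theta(x,y)\in Q$ and $\tau(x)\in Z_{\psi,K,Q}$. Then $\tau(\tilde x)$ lies in the same set. So there is $(x_1,y_1)\in B_k(z,2\eps_0)\times N$ with
\[
|\tau(x_1)-\tau(\tilde x)|\le2\delta,\qquad \dist(\Theta(x_1,y_1),Q)\le2\delta .
\]
By Lemma \ref{lem:tau} and \eqref{eq:tame}, $\Theta(\tilde x,y_1)$ is within $Ce^{-k}$ of $Q$. Hence $(y,P_k(x)y)$ is within $Cs$ of the graph of $P_k(\tilde x)$, and
\[
\log\cN_r(P_k(x),y)\le\log\cN_r(P_k(\tilde x))+Cs .
\]
Since $y$ is arbitrary and the roles of $x,\tilde x$ are symmetric, the proof is complete.
\end{proof}

\section{Measuring Neighborhoods of Semialgebraic Sets}\label{sec:nonconc}

A \emph{plaque measure} is a measure $\nu=(\xi^s_z)_*\mu_S\times(\xi^u_{z'})_*\mu_U$ on $[-1,1]^d$, where the plaques $S$ and $U$ lie within $\eps_0$ of $z$ and $z'$. Write $Z^\delta$ for the $\delta$-neighborhood of $Z$. The next estimate is akin to the decay conditions of \cite{KLW}. What matters for us is that the exponent is independent of the complexity.

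\begin{proposition}\label{pro:nonconc}
There is $a=a(f,\mu)>0$ such that $\nu(Z^\delta)\le C_D\delta^a$ for every $\delta>0$, every plaque measure $\nu$, and every semialgebraic $Z\subset\R^d$ with empty interior and complexity at most $D$. If $\mu$ is a smooth volume, one can take $a=1$.
\end{proposition}

We begin with regular level sets of smooth functions.

\begin{lemma}\label{lem:smooth}
There are $l\ge2$, $a_0\in(0,1)$ and $C$ with the following property. Let $U$ be an unstable plaque, and $W$ the unstable disc of radius $\eps_0$ around a point of $U$. If $\varphi\colon W\to\R$ satisfies $\|d\varphi\|\ge1$ everywhere and $\|\varphi\|_{C^l}\le\delta^{-a_0}$, then
\[
\mu_U\{|\varphi|\le\delta\}\le C\delta^{a_0}.
\]
The same holds for stable plaques.
\end{lemma}

\begin{proof}
Fix $l$ with $\lambda^l\le\Lambda^{-3}$. For a cylinder $\cy\subset U$ of depth $j$, let $\varphi_\cy$ be the function $\varphi\circ f^{-j}$ on an unstable disc of radius $\eps_0$ around a point of $f^j\cy$. For $\cy=U$ the disc is $W$. Put $n(\cy)=\|\varphi_\cy\|_{C^l}$, so that $n(\cy)\ge\Lambda^{-j}$. We only use depths which are multiples of a large integer $j_0$. The \emph{children} of $\cy$ are its subcylinders $\cy'$ of relative depth $j_0$. They satisfy $n(\cy')\le C_ln(\cy)$, with $C_l$ independent of $j_0$.

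Given $\eta>0$, call $\cy$ \emph{flat} if $|\varphi|\le2\eta\, n(\cy)$ on $\cy$. For each $\varrho>0$, every point of a plaque is within $\varrho$ of a ball contained in the plaque, whose radius depends only on $\varrho$. Interpolating on these balls, we see that for flat $\cy$ the derivatives of $\varphi_\cy$ of order less than $l$ are $o(1)n(\cy)$ on $f^j\cy$, uniformly as $\eta\to0$. At distance at most $C\lambda^{j_0}$ from $f^j\cy$, the derivatives of order $i\le l$ are therefore at most $C_l(o(1)+\lambda^{(l-i)j_0})n(\cy)$. The chain rule now gives
\[
n(\cy')\le C_l\big(o(1)+\lambda^{lj_0}\big)n(\cy).
\]
Write $\Lambda_0=\Lambda^{j_0}$. Choosing first $j_0$ and then $\eta$, we obtain
\begin{equation}\label{eq:flat}
n(\cy')\le\Lambda_0^{1/4}n(\cy)\ \text{ always},\qquad n(\cy')\le\Lambda_0^{-2}n(\cy)\ \text{ if $\cy$ is flat}.
\end{equation}
Since $\varphi_\cy$ is $Cn(\cy)$-Lipschitz, there is an integer $i_0$ such that every non-flat $\cy$ has a subcylinder of relative depth $i_0j_0$ on which $|\varphi|\ge\eta\,n(\cy)$. Choose one and call it the \emph{hole} of $\cy$. Holes have relative measure at least some $\theta>0$.

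We may assume $\delta$ is small. Let $p$ be the largest integer with $\delta<\eta\Lambda_0^{-p}$. If $a_0\le1/8$, then $n(U)\le\Lambda_0^{p/4}$. Consider a chain $U=\cy_0\supset\dots\supset\cy_p$ of successive children, and suppose $F$ of $\cy_0,\dots,\cy_{p-1}$ are flat. By \eqref{eq:flat},
\[
\Lambda_0^{-p}\le n(\cy_p)\le\Lambda_0^{p/2-2F}.
\]
So at least $p/4$ of them are non-flat, and at least $p/(4i_0)$ of these have their indices in one class modulo $i_0$. A point with $|\varphi|\le\delta$ avoids all the corresponding holes. Within a fixed class, each hole is decided before the next one appears, so the probability of avoiding $K$ successive holes is at most $(1-\theta)^K$. Thus
\[
\mu_U\{|\varphi|\le\delta\}\le i_0(1-\theta)^{p/(4i_0)},
\]
which proves the lemma for $a_0$ small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:nonconc}]
For a smooth volume this is the tube estimate of \cite{Won}: in a fixed ball, the $\delta$-neighborhood of an algebraic hypersurface of bounded degree has volume $O(\delta)$.

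In general, let $\nu_j$ be the projection of $\nu$ to the first $j$ coordinates. We prove by induction that $\nu_j(Z^\delta)\le C_D\delta^{a_j}$ for $Z\subset\R^j$ with empty interior, where $a_j>0$ is independent of $D$. We may assume that $\delta$ is small and $Z\subset[-2,2]^j$. For $j=1$ the set $Z$ has bounded cardinality, and Lemma \ref{lem:smooth} applies.

Let $j>1$. By cell decomposition, $Z$ is contained in the union of $Y\times\R$, where $Y\subset\R^{j-1}$ has empty interior, and boundedly many graphs of $C^l$ semialgebraic functions $g\colon O\to[-2,2]$ with $O$ open. All these have bounded complexity. Let $\varrho=\delta^{a_0/(4l)}$. For $1\le|\mathbf i|\le l$, the set
\[
\{t\in O:|\partial^{\mathbf i}g(t)|>2(2l/\varrho)^{|\mathbf i|}\}
\]
contains no closed coordinate cube of side $\varrho$. Otherwise $\partial^{\mathbf i}g$ would have constant sign on the cube, and the corresponding finite difference of step $\varrho/l$ would exceed $2^{|\mathbf i|+1}$ in absolute value. (Compare \cite{KuP}.)

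Add to $Y$ the boundaries of these sets and of the domains $O$. The complexity of $Y$ stays bounded independently of $\varrho$. Now $|\partial^{\mathbf i}g|\le C\varrho^{-|\mathbf i|}$ on $O\setminus Y^{d\varrho}$. Multiplying by a cutoff, we get a function $\tilde g$ on $\R^{j-1}$ which satisfies bounds of the same form and equals $g$ on $O\setminus Y^{2d\varrho}$. Consequently
\[
Z^\delta\subset(Y^{3d\varrho}\times\R)\cup\bigcup_g\big\{|t_j-\tilde g(t_1,\dots,t_{j-1})|\le C\delta/\varrho\big\}.
\]
The first set has measure at most $C_D\varrho^{a_{j-1}}$. For each of the others, fix the point in the plaque which does not carry the coordinate $t_j$. On the other plaque, a constant multiple of $t_j-\tilde g$ satisfies the hypotheses of Lemma \ref{lem:smooth} with $\delta^{1/2}$ in place of $\delta$. By Fubini's theorem the set has measure at most $C\delta^{a_0/2}$. This completes the induction.
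\end{proof}

\section{Constructing a Transfer Map}\label{sec:transfer}

We now prove Theorem \ref{thm:A} with $\kappa=\frac a2\log\lambda^{-1}$. Fix $\gamma\in(0,1]$ with $h+\gamma<\kappa$, let $\sigma$ be as in Proposition \ref{pro:osc}, and put $\zeta=(\kappa-h-\gamma)/2$.

Two points are \emph{$(n,\eta)$-close} if their iterates are within $\eta$ at all times $|j|\le n$. For $\eta\le\eps_0$, such points are at distance at most $C\lambda^n$. An \emph{$n$-approximant} of a pair $(x,x')$ is a triple $(p,k,m)$ such that
\[
f^{k+m}p=p,\qquad 2n\le k,m\le2n+k_0,
\]
and the points $p$, $f^kp$ are $(n,\eps)$-close to $x$, $x'$ respectively. Its \emph{value} is $P_k(p)$. By specification we can fix $k_0\ge3$ so that every pair has, for every $n$, an $n$-approximant with $k=m=2n+k_0-3$ and with $\eps/2$ in place of $\eps$. We call these approximants \emph{standard}.

\subsection{Discarding bad cylinders}

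An \emph{$n$-cylinder} is obtained by fixing the symbols of indices $-n,\dots,n$. A point is \emph{near} it if it is $(n,2\eps)$-close to one of its points. A pair $(\cy,\cy')$ of $n$-cylinders is \emph{forward $r$-bad} if there are $k\in[2n,2n+k_0]$ and points $w,\tilde w$ near $\cy$, with $f^kw,f^k\tilde w$ near $\cy'$, such that
\[
\tilde w\in B_k(w,\eps),\qquad \Delta_r\big(P_k(w),P_k(\tilde w)\big)>e^{-\sigma n}.
\]
\emph{Backward $r$-bad} pairs are defined in the same way, using $f^{-1}$ and $P_{-k}$.

\begin{lemma}\label{lem:bad}
The union of the sets $\cy\times\cy'$, over all forward or backward $r$-bad pairs of $n$-cylinders, has $\mu\times\mu$-measure at most $C_re^{-4\zeta n}$.
\end{lemma}

\begin{proof}
By symmetry we only treat the union $E$ of the forward bad pairs, and we may take $n$ large. Fix plaques $S,U$. For each $(x,x')\in E\cap(S\times U)$ choose $k,w,\tilde w$ as in the definition. For $0\le j\le n$, the point $f^jw$ is within $3\eps$ of $f^jS$, and $f^{k-j}w$ is within $3\eps$ of $f^{-j}U$. These two sets have diameter at most $\eps$, and at most $k_0$ intermediate times remain. So the triples $(k,w,\tilde w)$ fall into boundedly many classes, in each of which $k$ is constant and all $w,\tilde w$ lie in one ball $B_k(z,\eps_0)$, with $z$ one of the points $w$.

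Fix a class. By Proposition \ref{pro:osc}, the segment from $\tau_{z,k}(w)$ to $\tau_{z,k}(\tilde w)$ meets the boundary of a member of the family attached to $(z,k)$. Both ends of the segment are within $C\lambda^n$ of $(\xi^s_z(x),\xi^u_{f^kz}(x'))$. So this last point is within $C\lambda^n$ of one of those boundaries. Proposition \ref{pro:nonconc} gives
\[
(\mu_S\times\mu_U)(E)\le C_re^{2(h+\gamma)n}\lambda^{an}=C_re^{-4\zeta n},
\]
and we conclude by \eqref{eq:fubini}.
\end{proof}

Choose a nondecreasing sequence $r(n)\to\infty$, and call a pair of $n$-cylinders \emph{bad} if it is forward or backward $r$-bad for some $r\le r(n)$. If $r(n)$ grows slowly enough, the bad pairs have total measure at most $e^{-3\zeta n}$ for large $n$.

Given $x'$, call an $n$-cylinder $\cy$ \emph{forbidden} if $(\cy,\cy')$ is bad for some $\cy'\ni x'$. By Markov's inequality and the Borel--Cantelli lemma, for $\mu$-almost every $x'$ and all large $n$,
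\begin{equation}\label{eq:forb}
\text{the forbidden $n$-cylinders have total measure at most } e^{-2\zeta n}.
\end{equation}
Since $\mu(V)>0$, we can fix such a point $x'$ in $V$.

\begin{lemma}\label{lem:approx}
Let $n$ be large, and let $x$ lie in an $n$-cylinder which is not forbidden. Then for $r\le r(n)$, the values of any two $n$-approximants of $(x,x')$ are at $\Delta_r$-distance at most $2e^{-\sigma n}$.
\end{lemma}

\begin{proof}
Let $(p,k,m)$ and $(\tilde p,\tilde k,\tilde m)$ be the approximants. The sequence
\[
p,\dots,f^{k-1}p,\ f^{-\tilde m}\tilde p,\dots,f^{-1}\tilde p
\]
is a periodic pseudo-orbit with two jumps of size at most $C\lambda^n$. By the closing lemma it is $C\lambda^n$-shadowed by a point $\hat p\in\Fix(f^{k+\tilde m})$. For large $n$, the points $\hat p$ and $f^k\hat p$ are $(n,2\eps)$-close to $x$ and $x'$. Since our cylinder is not forbidden,
\[
\Delta_r\big(P_k(p),P_k(\hat p)\big)\le e^{-\sigma n},\qquad
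\Delta_r\big(P_{-\tilde m}(\hat p),P_{-\tilde m}(\tilde p)\big)\le e^{-\sigma n}.
\]
For large $n$ the points $f^k\hat p$ and $f^{\tilde k}\tilde p$ lie in $V$. So \eqref{eq:switch} gives $P_k(\hat p)=P_{-\tilde m}(\hat p)$ and $P_{-\tilde m}(\tilde p)=P_{\tilde k}(\tilde p)$.
\end{proof}

\subsection{Passing to the limit}

For large $n$, let $\Omega_n$ be the image under $\pi$ of the set of sequences in which, for all $i\in\Z$ and $j\ge n+|i|$, the word of indices $i-j,\dots,i+j$ is not a forbidden $j$-cylinder. For the other $n$ put $\Omega_n=\emptyset$. These sets are compact and increasing, and $f^{\pm1}\Omega_n\subset\Omega_{n+1}$. By \eqref{eq:forb} we have $\mu(M\setminus\Omega_n)\le Ce^{-2\zeta n}$. Thus $\Omega$ is invariant and (i) holds.

Let $\Phi_j(x)$ be the value of a chosen standard $j$-approximant of $(x,x')$. A standard $(j+1)$-approximant is also a $j$-approximant. By Lemma \ref{lem:approx},
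\[
\Delta_r\big(\Phi_j(x),\Phi_{j+1}(x)\big)\le2e^{-\sigma j}\qquad\text{for }x\in\Omega_n,\ j\ge n,\ r\le r(j).
\]
So $P(x)=\lim_j\Phi_j(x)$ exists in $\Diff^\infty(N)$. For fixed $j$, the map $\Phi_j$ takes values in a compact set $P_k(M)$. Hence every $\cN_r$ is bounded on $P(\Omega_n)$.

If $(p,k,m)$ is a standard $(j+1)$-approximant of $(x,x')$, then $(fp,k-1,m+1)$ is a $j$-approximant of $(fx,x')$. Letting $j\to\infty$ in \eqref{eq:shift} and using Lemma \ref{lem:approx}, we find $P(fx)=\alpha(x)P(x)\beta(x)^{-1}$. This proves \eqref{eq:coh}.

If $x,\tilde x\in\Omega_n$ and $d(x,\tilde x)\le\frac\eps2\Lambda^{-j}$ with $j$ large, then a standard $j$-approximant of $(x,x')$ is a $j$-approximant of $(\tilde x,x')$. Hence $d_{\rm gr}(P(x),P(\tilde x))\le Ce^{-\sigma j}$. Together with \eqref{eq:interp}, this proves (ii).

For (iii) we use a counting argument familiar from the study of forbidden words (cf.\ \cite{Mil}). Fix $0<\eta<\zeta/2$. Call an admissible word \emph{clean} if it has no forbidden subword of length $\ge2n+1$. Let $b_K$ be the total measure of the clean words of length $K$, with $b_0=1$. By \eqref{eq:gibbs} and \eqref{eq:forb},
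\[
b_{K+1}\ge b_K-C\sum_{n\le j\le K/2}e^{-2\zeta j}\,b_{K-2j}.
\]
If $n$ is so large that $C\sum_{j\ge n}e^{-\zeta j}\le1-e^{-\eta}$, induction gives $b_{K+1}\ge e^{-\eta}b_K$. When $\mu$ has maximal entropy, there are therefore at least $C^{-1}e^{(h_{\rm top}(f)-\eta)K}$ clean words of length $K$.

Let $\Sigma_n$ be the subshift of sequences all of whose subwords are clean. By compactness, for each $K_0$, all subwords of length $K_0$ far enough from the ends of a clean word occur in $\Sigma_n$. So the entropy of $\Sigma_n$ is at least $h_{\rm top}(f)-\eta$. The same holds for $\pi(\Sigma_n)\subset\Omega_n$, and Theorem \ref{thm:A} is proved. \qed

\section{Constructing Non-Cohomologous Cocycles}\label{sec:examples}

Here we prove Theorem \ref{thm:B}. We use increasing diffeomorphisms of $\R$ supported in $[-4,4]$. They act on $N$ through the first factor of an embedded copy of $(-5,5)\times S^{\dim N-1}$. As on the circle, all cocycles obtained in this way have zero fiber entropy.

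\subsection{The fiber maps}

Let $J=(-2,2)$. Choose an increasing diffeomorphism $z\colon J\to\R$ which is the identity on $[-1,1]$ and satisfies $|z|=\exp(\exp(1/w))$ near $\partial J$, where $w$ is the distance to $\partial J$. There $z\partial_z=-w^2e^{-1/w}\partial_w$. So $z\partial_z$ and $\partial_z$ extend by zero to $C^\infty$ vector fields on $\R$; this is the flattening trick of Muller and Tsuboi. We obtain a smooth flow $T^u$ and a diffeomorphism $L$, supported in $\bar J$ and given in the coordinate $z$ by
\[
T^u(z)=z+u,\qquad L(z)=\tfrac5{12}+b\big(z-\tfrac5{12}\big).
\]
The constant $b>1$ will be chosen later. Note that $L^nT^uL^{-n}=T^{b^nu}$.

Still in the coordinate $z$, choose diffeomorphisms $g_1,g_2$ as follows: $g_1$ is supported in $[-10,10]$ and equals $z+3$ on $[-2,2]$, while $g_2$ is supported in $[-1,1]$ and equals $z/6$ on $[-\frac12,\frac12]$. Put
\begin{equation}\label{eq:E}
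E(u)=(T^ug_1T^{-u})\,g_2^{-1}\,(T^ug_1^{-1}T^{-u})\,g_2 .
\end{equation}
For $u\ge12$ this is a commutator of maps with disjoint supports, so $E(u)=Id$. For $0\le u\le1$ it equals $T^3g_2^{-1}T^{-3}g_2$. This map does not depend on $u$, and it agrees with $g_2$ on $[-1,1]$.

We return to the coordinate $y$ of $\R$. Choose $G$ supported in $[-4,4]$ with $G(y)=y/6$ on $[-3,3]$. Choose a smooth family $G_0(u)$, equal to $G$ for $u\le1$ and to $Id$ for $u\ge12$. Define
\begin{equation}\label{eq:G}
G_\ell(u)=G_{\ell-1}(0)^{-1}E(u)\,G_{\ell-1}(0),\qquad\ell\ge1 .
\end{equation}
Each $G_\ell(u)$ is constant for $u\in[0,1]$. Moreover,
\begin{equation}\label{eq:Gl}
G_\ell(0)=G\quad\text{on }[-3,3].
\end{equation}
Indeed, if this holds for $\ell-1$ and $|y|\le3$, then $E(0)G_{\ell-1}(0)y=y/36=G_{\ell-1}(0)(y/6)$.

\subsection{The base dynamics}

Take two disjoint copies of the alphabet
\[
\{\ \langle\ ,\ \rangle\ ,\ \mathtt G,\ \mathtt r,\ \mathtt 0,\ \mathtt 1,\ +,\ -,\ \mathtt g_1^{\pm1},\ \mathtt g_2^{\pm1}\ \}.
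\]
To each letter $a$ assign a point $p_a\in\T^2$, and fix $\eps>0$ so that the balls $B(p_a,12\eps)$ are embedded and disjoint. Let $\chi_a\colon\T^2\to[0,1]$ be smooth, supported in that ball, and equal to $1$ on $O_a=B(p_a,11\eps)$.

Let $f$ be induced by a high power $A$ of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In orthonormal coordinates $v=(t,s)$ we have $A=\mathrm{diag}(\Lambda,\Lambda^{-1})$. By mixing we may assume that $\Lambda\ge11$ and that, for all letters $a,a'$, there are vectors $v_{aa'},v'_{aa'}$ of norm less than $\eps$ with $f(p_a+v_{aa'})=p_{a'}+v'_{aa'}$.

Given a word $w=a_0\dots a_n$, consider the recursion
\begin{equation}\label{eq:rec}
v_{j+1}-v'_{a_ja_{j+1}}=A(v_j-v_{a_ja_{j+1}}),\qquad v_j=(t_j,s_j).
\end{equation}
Every solution gives an orbit segment $p_{a_j}+v_j$ of $f$. We say that the segment \emph{follows} $w$ if all $|v_j|<11\eps$. The numbers $s_0$ and $t_n$ can be prescribed freely, and we define the \emph{defect} of the solution as
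\[
(s_0^2+t_n^2)/(8\eps^2).
\]
From \eqref{eq:rec} we get $|s_{j+1}|\le\eps+(|s_j|+\eps)/11$ and $|t_j|\le\eps+(|t_{j+1}|+\eps)/11$. If the defect is at most $12$, then $|s_0|,|t_n|\le10\eps$, and all the other coordinates are at most $2\eps$ in absolute value. Therefore:
\begin{itemize}
\item[$(*)$] A solution of defect at most $12$ follows $w$. Its restriction to a subword containing neither end of $w$ has defect at most $1$. If its defect is $0$, then all its restrictions have defect at most $1$.
\end{itemize}
A solution is also determined by any single $v_j$. So its defect is a quadratic polynomial $\psi_{w,j}(v_j)$, whose coefficients are bounded by $C\Lambda^{2|w|}$.

\subsection{The cocycle $\alpha$}

The following definitions are made separately in each copy of the alphabet. Words are read from left to right, in the order in which the maps act.

By \eqref{eq:E}, the map $E(u)E(u')^{-1}$ is a composition of maps $g_1^{\pm1},g_2^{\pm1}$ and of eight translations $T^{\pm u},T^{\pm u'}$. Given $\ell\ge1$, spell this composition as a word, writing the $i$-th translation, $0\le i\le7$, as
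\begin{equation}\label{eq:read}
-^{3^\ell}\ \mathtt r\ \mathtt 0^{8\ell+i}\ \mathtt 1\ +^{3^\ell}.
\end{equation}
Exponents denote repetition. Put $+^{3^\ell}-^{3^\ell}$ in front of the resulting word, and call the result $W_\ell$. Define
\[
U_0=\mathtt G,\qquad U_\ell=\langle\ U_{\ell-1}\ W_\ell\ U_{\ell-1}\ \rangle .
\]
The two displayed copies of $U_{\ell-1}$ are the left and right \emph{children} of $U_\ell$. Since $|W_\ell|\le C3^\ell$, we have $|U_\ell|\le C3^\ell$. These words do not depend on $b$.

A position $j$ in $U_\ell$ determines two positions in $U_{\ell+1}$, one in each child. Let $\psi^{\rm left}_{\ell,j}$ and $\psi^{\rm right}_{\ell,j}$ be the defect polynomials of $U_{\ell+1}$ at these positions. For $n=8\ell+i$, let $j$ be the position in $U_\ell$ of the letter $\mathtt r$ of \eqref{eq:read}, and put
\[
q_n=\pm b^{-3^\ell}\psi^{\rm left}_{\ell,j}\qquad\text{or}\qquad q_n=\pm b^{-3^\ell}\psi^{\rm right}_{\ell,j},
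\]
according as the $i$-th translation is $T^{\pm u}$ or $T^{\pm u'}$. Now fix $b$ so large that the coefficients of $q_n$ are at most $Ce^{-3^\ell}$. Let
\[
\theta_n(x)=\chi_{\mathtt 1}(f^{n+1}x)\prod_{j=1}^n\chi_{\mathtt 0}(f^jx).
\]
For $x=p_a+v$ with $|v|<12\eps$, we define $\alpha(x)$ as follows.
\begin{itemize}
\item If $a$ is $+$, $-$ or $\mathtt g_i^{\pm1}$, let $\phi$ be $L$, $L^{-1}$ or $g_i^{\pm1}$ respectively, and put $\alpha(x)=\chi_a(x)\phi+(1-\chi_a(x))Id$.
\item If $a=\mathtt r$, put $\alpha(x)=T^u$ with $u=\chi_{\mathtt r}(x)\sum_{n\ge8}\theta_n(x)q_n(v)$.
\item If $a=\mathtt G$, put $\alpha(x)=G_0(\psi^{\rm left}_{0,0}(v))\,G_0(\psi^{\rm right}_{0,0}(v))^{-1}$. By $(*)$ this is the identity outside $O_{\mathtt G}$.
\end{itemize}
At all other points of $\T^2$ put $\alpha(x)=Id$. We have $\|\theta_n\|_{C^r}\le e^{C_rn}$, while $q_n$ decays faster than any exponential in $n$. So the series converges in $C^\infty$, and $\alpha$ is a smooth cocycle.

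If the orbit of $x$ starts by following $\mathtt r\,\mathtt 0^n\mathtt 1$, then $\theta_n(x)=1$ and all other $\theta_{n'}(x)$ vanish. So along a segment following \eqref{eq:read}, the product of $\alpha$ is the translation by $b^{3^\ell}q_n(v)$.

\subsection{Products along blocks}

Fix an orbit of $f$. An \emph{$\ell$-block} is a time interval on which it follows $U_\ell$, in either copy of the alphabet. The block is \emph{active} if $\ell\ge1$ and its defect is at most $12$. By matching brackets we see that two blocks are nested or disjoint, and that the only blocks inside a given one are its descendants. An active block is \emph{maximal} if it is not a child of an active block.

By $(*)$, the children of an active block are active with defect at most $1$, unless they have level $0$. So distinct maximal blocks are disjoint.

\begin{lemma}\label{lem:blocks}
Consider an active $(\ell+1)$-block of defect $u$, with $\ell\ge0$. The products of $\alpha$ along its left and right children are $G_\ell(u)$ and $G_\ell(u)^{-1}$. The product along a maximal block is the identity. At times which lie in no active block, $\alpha$ is supported in $\bar J$.
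\end{lemma}

\begin{proof}
Take any $\ell$-block. Extend its solution of \eqref{eq:rec} to $U_{\ell+1}$ in two ways, as the left child and as the right child, and let $u_1,u_2$ be the two defects. At every position $j$ of the block, $\psi^{\rm left}_{\ell,j}(v_j)=u_1$ and $\psi^{\rm right}_{\ell,j}(v_j)=u_2$. By $(*)$, we have $u_1\le12$ exactly when the block is the left child of an active block, and then $u_1$ is the defect of that block. The same holds for $u_2$ and right children. The two cases exclude each other, because the next letter is $+$ in the first and $\rangle$ in the second.

For $\ell=0$, this gives the first assertion. It also gives the last one, since $\alpha$ can fail to be supported in $\bar J$ only at a letter $\mathtt G$.

Let $\ell\ge1$ and suppose our block is active, with defect $u_0$. The product along its central word $W_\ell$ is $E(u_1)E(u_2)^{-1}$. By induction, the product along the whole block is
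\[
G_{\ell-1}(u_0)^{-1}\,E(u_1)E(u_2)^{-1}\,G_{\ell-1}(u_0).
\]
If the block is maximal, then $u_1,u_2>12$ and this is the identity. If it is a child of an active block, then $u_0\le1$, and \eqref{eq:G} shows that the product is $G_\ell(u_1)$ or $G_\ell(u_2)^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $S^t$ be the flow of a smooth vector field supported in $[2,3]$ and nonzero at $5/2$. It commutes with every diffeomorphism supported in $\bar J$. Fix $t_0\neq0$, and a smooth function $\omega$ on $\T^2$ equal to $0$ on the sets $O_a$ of the first alphabet and to $t_0$ on those of the second. Define
\[
\beta(x)=S^{\omega(fx)-\omega(x)}\,\alpha(x).
\]
Rescaling $\omega$ makes $\beta$ as $C^\infty$-close to $\alpha$ as we wish.

\emph{The periodic data agree.} Let $f^np=p$ with $n\ge1$. A block of this orbit is disjoint from its translate by $n$, so its length is at most $n$. Hence every active block lies in a maximal one. Partition $\Z$ into the maximal blocks and the remaining single times. By Lemma \ref{lem:blocks}, the product $\phi$ of $\alpha$ over any piece $[j,j')$ is supported in $\bar J$. Since $\omega$ is constant along a block, the product of $\beta$ over the same piece is $S^{\omega(f^{j'}p)-\omega(f^jp)}\phi$.

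If a piece starts at time $0$, the factors $S^t$ commute with all the maps $\phi$ and telescope over one period. So $\beta^{(n)}(p)=\alpha^{(n)}(p)$. Otherwise $0$ lies in a maximal block starting at some time $-i<0$. The periodic data agree at $f^{-i}p$, and $\alpha^{(i)}(f^{-i}p)=\beta^{(i)}(f^{-i}p)$. Conjugating by this map gives \eqref{eq:POC} at $p$.

\emph{There is no continuous transfer map.} For $\ell\ge1$, take the solution of defect $0$ for the word $U_\ell U'_\ell$, where $U'_\ell$ is written in the second alphabet. Both halves are active by $(*)$. Both are maximal, since each is adjacent to a letter of the other alphabet. In each half, the product of $\alpha$ along the prefix $\langle\,U_{\ell-1}+^{3^\ell}$ is
\[
Q_\ell=L^{3^\ell}G_{\ell-1}(0).
\]
Let $x_\ell$ be the point reached just after this prefix in the first half, and let $n_\ell=|U_\ell|$. The product along the rest of the first half is $Q_\ell^{-1}$. Using \eqref{eq:Gl}, we obtain
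\[
\alpha^{(n_\ell)}(x_\ell)=Id,\qquad
\beta^{(n_\ell)}(x_\ell)=Q_\ell S^{t_0}Q_\ell^{-1}=L^{3^\ell}\,(GS^{t_0}G^{-1})\,L^{-3^\ell}.
\]
The map $GS^{t_0}G^{-1}$ preserves $J$ and moves $G(5/2)=5/12$, which is the repelling fixed point of $L$. So $\beta^{(n_\ell)}(x_\ell)$ converges pointwise on $J$ to a single endpoint of $J$.

Suppose a continuous transfer map $P$ exists. Then $\beta^{(n_\ell)}(x_\ell)=P(f^{n_\ell}x_\ell)^{-1}P(x_\ell)$, and a subsequence of these maps converges uniformly to a homeomorphism of $N$. This contradicts the collapse of $J$. \qed

\subsection{An analytic example}\label{sec:affine}

If positive fiber entropy is allowed, a continuous transfer map can fail to exist for a homological reason.

\begin{proposition}
There are affine cocycles with fiber $\T^2$ over a hyperbolic automorphism of $\T^2$ which satisfy \eqref{eq:POC} and admit no continuous transfer map.
\end{proposition}

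\begin{proof}
Let $B=\left(\begin{smallmatrix}1&2\\2&-1\end{smallmatrix}\right)$ and $A=9I+4B$, so that $A^{-1}=9I-4B$. Put
\[
fx=Ax,\qquad\alpha(x)y=A^{-1}y,\qquad\beta(x)y=A^{-1}y+4Bx .
\]
Then $\beta^{(n)}(x)y=A^{-n}y+\frac12(I+A^{-n})(A^n-I)x$. The matrix $\frac12(I+A^{-n})$ is integral, so \eqref{eq:POC} holds.

If $P$ is a continuous transfer map, then $(x,y)\mapsto(x,P(x)y)$ acts on $H_1(\T^4,\Z)$ by a matrix $\left(\begin{smallmatrix}I&0\\X&K\end{smallmatrix}\right)$ with $K\in\mathrm{GL}_2(\Z)$. Equation \eqref{eq:coh} gives $KA=AK$ and $A^{-1}X=XA+4KB$. So the integer matrix $Y=-K^{-1}X$ satisfies $YB+BY=B$. This is impossible, because $B\equiv I$ modulo $2$.
\end{proof}

\end{document}
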